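# The optimal cost of locality-sensitive bucketing for the edit distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(d_1,d_2)$-sensitive bucketing function sends each string in $\Sigma^n$ to a set of buckets. Strings at edit distance at most $d_1$ must share a bucket, and strings at distance at least $d_2$ must not. Chen and Shao determined the optimal cost for $(d_1,d_2)=(1,2)$. We determine it up to constant factors for every fixed pair of thresholds. The optimal number of buckets per string is $\Theta(n^{\lceil d_1/2\rceil})$, and the optimal total number of buckets is $\Theta(|\Sigma|^n n^{\lceil d_1/2\rceil-\lfloor (d_2-1)/2\rfloor})$. One explicit function attains both. When the thresholds grow with $n$, the optimal number of buckets per string is $(\Theta(n/d_2))^{\lceil d_1/2\rceil}$, up to a factor $O(\log^3 n)$. We also prove an edit-distance analogue of Kleitman's diameter theorem, and matching bounds for locality-sensitive hashing without false positives.

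## 1. Introduction

Let $\Sigma$ be an alphabet of size $q\ge2$. Write $\operatorname{ed}$ for the Levenshtein distance and $\operatorname{Ham}$ for the Hamming distance. Throughout,
$$1\le d\le D\le n,\qquad r=\lceil d/2\rceil,\qquad t=\lfloor D/2\rfloor .$$
Two strings of $\Sigma^n$, possibly equal, are *close* if their edit distance is at most $d$.

A *$(d,D)$-cover* is a family of subsets of $\Sigma^n$, called *buckets*, such that every bucket has edit diameter at most $D$ and every close pair lies in a common bucket. This is exactly a $(d,D+1)$-sensitive bucketing function $f$ in the sense of Chen and Shao [1], where $f(x)$ is the set of buckets containing $x$.

The *load* of $x$ is $|f(x)|$, and the load of a cover is $\max_x|f(x)|$. The problem posed in [1] is to minimise the load and the number of buckets.

### Previous results

The main theorem of [1] says that for $(1,2)$-sensitive functions the minimum load is $n$ and the minimum number of buckets is $nq^{n-1}$. That paper also constructs:

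- $(2k,2k+1)$-sensitive functions for even $k$, and $(2k-1,2k+1)$-sensitive functions for odd $k$, with load $O(n^k)$ and $q^n$ buckets;
- $(k,2k+1)$-sensitive functions with load $O(n^k)$ and $q^{n-1}$ buckets. For $k=1$ the load is $n$, and for $k=2$ the function is $(3,5)$-sensitive.

Its only other lower bounds concern a restricted class of $(1,3)$-sensitive functions. The follow-up [2] trains bucketing functions and evaluates them empirically. To my knowledge, $(1,2)$ was the only pair of thresholds with matching unrestricted bounds.

More is known for the Hamming distance. Splitting, ball hashing and covering codes are used for similarity joins in [3,4]. Beame and Rashtchian [5] cover the binary cube by random balls of radius $k$. When every close pair of the cube must be covered, their load bound is $O(n\,(2n/k)^r)$. Rashtchian and Raynaud [6] bound the number of Hamming-close pairs in a set of given size. Together with a volume estimate, their inequalities would give our load lower bound for fixed even $d$, but would lose a logarithm for odd $d$.

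For the edit distance, McCauley [7] gave a locality-sensitive hash in which far pairs may collide. Sets of bounded diameter are governed in the Hamming cube by Kleitman's theorem [8]. Bar-Lev, Etzion and Yaakobi [9] treat binary sets whose members differ pairwise by one deletion and one insertion.

### New results

The letter $C$ denotes an absolute constant, which may change between occurrences, and $\log$ is to base 2.

**Theorem 1 (main theorem).** For all $q\ge2$ and $1\le d\le D\le n$:

**(a)** Every $(d,D)$-cover has average load over $\Sigma^n$ at least $\left(\frac{n}{1500D}\right)^r$, and has at least $(Cq)^{-D}q^n(n/D)^{r-t}$ buckets.

**(b)** There is an explicit $(d,D)$-cover with load at most $(11qn/d)^r$ and at most $2^Dq^n(n/D)^{r-t}$ buckets.

**(c)** There is a $(d,D)$-cover with load at most $(Cqn/D)^r\log(qn)\log^2(2D)$.

Parts (a) and (b) settle every fixed pair of thresholds.

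**Corollary 2.** Fix $q\ge 2$ and $1\le d_1<d_2$. For $(d_1,d_2)$-sensitive functions, the minimum load and the minimum number of buckets are, respectively,
$$\Theta\big(n^{\lceil d_1/2\rceil}\big)\qquad\text{and}\qquad \Theta\big(q^n\,n^{\lceil d_1/2\rceil-\lfloor (d_2-1)/2\rfloor}\big).$$
One explicit function attains both orders.

Here are some examples.

| $(d_1,d_2)$ | Load; buckets in [1] | Optimal load; buckets |
|---|---|---|
| $(2,3)$ | no construction | $\Theta(n)$; $\Theta(q^n)$ |
| $(3,4)$ | no construction | $\Theta(n^2)$; $\Theta(nq^n)$ |
| $(3,5)$ | $O(n^2)$; $q^{n-1}$ (no lower bounds) | $\Theta(n^2)$; $\Theta(q^n)$ |
| $(k,2k+1)$ | $O(n^k)$; $q^{n-1}$ | $\Theta(n^{\lceil k/2\rceil})$; $\Theta(q^n/n^{\lfloor k/2\rfloor})$ |

Parts (a) and (c) show how much a growing gap helps. For fixed $q$, the optimal load is $(n/D)^r$ up to a factor $2^{O(d)}\log^3n$. The logarithmic factor can be dropped when $D=O(d)$ or $d\ge\log\log n$. I do not know whether it can always be dropped. Part (c) is an existence result and makes no claim about the number of buckets.

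For $d=1$ we extend the exact load of [1], which is the case $D=1$ of the next theorem.

**Theorem 3.** If $q\ge2\lfloor D/2\rfloor+2$, the minimum load of a $(1,D)$-cover is exactly $\lceil n/D\rceil$.

Over the DNA alphabet, the optimal $(1,3)$- and $(1,4)$-sensitive functions therefore have loads $\lceil n/2\rceil$ and $\lceil n/3\rceil$.

The lower bound on the number of buckets rests on a diameter theorem.

**Theorem 4.** Every $A\subseteq\Sigma^n$ of edit diameter at most $D$ satisfies $|A|\le(Cq)^D(n/D)^{\lfloor D/2\rfloor}$.

A Hamming ball of radius $t$ shows that this is sharp up to the factor $(Cq)^D$. Enclosing $A$ in a ball of radius $D$ would give only the exponent $D$.

Finally, [1] raises the question of how hard ungapped locality-sensitive hashing is. We answer it for hashing without false positives. The ungapped case is $D=d$.

**Theorem 5.** Consider random hash functions on $\Sigma^n$ under which strings at edit distance greater than $D$ never collide. Let $\pi$ be the largest collision probability that can be guaranteed to all close pairs. Then
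$$\left(\frac{D}{Cqn}\right)^r\le\pi\le\left(\frac{1500D}{n}\right)^r .$$

## 2. Preliminaries

We use three elementary facts.

**(F1)** For $x,y\in\Sigma^n$, the distance $\operatorname{ed}(x,y)$ is the minimum of $2k+\operatorname{Ham}(x',y')$ over all $k$ and all subsequences $x'$ of $x$ and $y'$ of $y$ of length $n-k$. This holds because an alignment of equal-length strings has as many insertions as deletions.

**(F2)** At most $(3qn)^\rho$ strings of $\Sigma^n$ lie within distance $\rho$ of a given one. Indeed, perform deletions first, then substitutions, then insertions. Lengths never exceed $n$, so each step has at most $3qn$ options, including doing nothing.

**(F3)** Pad $x,y\in\Sigma^n$ on the right with infinitely many copies of a new letter $\#$. A *greedy run* starts with pointers $i=j=1$ and repeats the following step until both exceed $n$.

- If $x_i=y_j$, advance both pointers.
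- Otherwise there is a *mismatch*. Make one of three *moves*: advance $i$, advance $j$, or advance both.

The minimum number of mismatches in a completed greedy run is $\operatorname{ed}(x,y)$. To see this, consider the distance between the remaining unpadded suffixes. A match preserves it. At a mismatch, every move lowers it by at most one, and some move lowers it by exactly one.

We also use the symmetric Lovász local lemma [10]. Suppose each of finitely many events has probability at most $p_0$ and is mutually independent of all but at most $\Delta$ of the others. If $ep_0(\Delta+1)\le1$, then with positive probability none occurs.

## 3. The lower bound on the load

A *binary cube* is a set $Q=\prod_{i=1}^n\{a_i,b_i\}\subseteq\Sigma^n$ with $a_i\ne b_i$. We identify it with the family of subsets of $[n]$. A set $A\subseteq Q$ *shatters* $I\subseteq[n]$ if its members show all $2^{|I|}$ patterns on $I$.

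Small edit diameter does not imply small Hamming diameter, but it does bound the size of shattered sets.

**Lemma 6.** If $A\subseteq Q$ has edit diameter at most $D$ and shatters $I$, then $|I|\le13D$.

*Proof.* Write $I=\{i_1<\dots<i_m\}$ and fix $w\in A$. For each $x\in A$, fix an optimal alignment of $x$ with $w$. Among the columns before the one containing $x_{i_k}$, let $\delta_k$ be the number containing only a letter of $w$, minus the number containing only a letter of $x$. With $\delta_0=0$, we have
$$\sum_{k=1}^m|\delta_k-\delta_{k-1}|\le D.$$

If $x_{i_k}$ is aligned with a letter of $w$, that letter is $w_{i_k+\delta_k}$. Predict $x_{i_k}$ to be $b_{i_k}$ if $w_{i_k+\delta_k}$ exists and equals $b_{i_k}$, and predict $a_{i_k}$ otherwise. The prediction is right whenever $x_{i_k}$ is aligned with an equal letter. So at most $D$ predictions are wrong.

The pattern of $x$ on $I$ is determined by the increments $\delta_k-\delta_{k-1}$ and the set of wrong predictions. The number of possible increment vectors is at most
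$$8^D\Big(\sum_{z\in\mathbb Z}8^{-|z|}\Big)^m=8^D(9/7)^m.$$
Similarly, there are at most $8^D(9/8)^m$ possible sets of wrong predictions. Hence $2^m\le64^D(81/56)^m$. Since $(112/81)^{13}>64$, we get $m\le13D$. ∎

The next proof uses down-compression, as is done for the Hamming metric in [5,6].

**Lemma 7.** If $A\subseteq Q$ has edit diameter at most $D$, then the number of ordered pairs in $A$ at Hamming distance exactly $d$ is at most
$$(1500D/n)^r\binom nd|A|.$$

*Proof.* Put $v=13D$. We may assume $v\le n$, since otherwise the claim is trivial. Compression in direction $i$ replaces each $F\in A$ by $F\setminus\{i\}$, unless that set is already in $A$. It preserves $|A|$ and has two further properties.

*It creates no new shattered set.* Suppose the compressed family shatters $I$. If $i\notin I$, the traces on $I$ have not changed. If $i\in I$, then for each $J\subseteq I\setminus\{i\}$ the compressed family has a member $F$ with trace $J\cup\{i\}$. Both $F$ and $F\setminus\{i\}$ were then in the original family, so that family also shatters $I$.

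*It does not decrease the number of pairs at Hamming distance at most $d$.* Consider two lines in direction $i$, at distance $k$ in the other coordinates. If $k<d$, all pairs between them count. If $k>d$, none do. If $k=d$, exactly the pairs agreeing in coordinate $i$ count, and compression maximises their number.

Repeated compression gives a down-closed family $A'$. It shatters each of its members, so by Lemma 6 they all have size at most $v$.

Fix $F\in A'$. Suppose $|F'|\le|F|$ and that $S=F\triangle F'$ has size at most $d$. Then $|S\setminus F|\le\lfloor d/2\rfloor=d-r$. Put $\alpha=d/v$ and $\gamma=d/n$. Since $\gamma\le\alpha\le1$,
$$\alpha^{|S\cap F|}\gamma^{|S\setminus F|}\ge\alpha^r\gamma^{d-r}.$$
The sum of the left side over all $S\subseteq[n]$ is at most $(1+\alpha)^v(1+\gamma)^n\le e^{2d}$. So the number of such $F'$ is at most
$$e^{2d}(v/n)^r(n/d)^d\le e^{2d}(v/n)^r\binom nd.$$
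Sum over $F$ and multiply by 2 to account for order. The claim follows from $2e^{2d}13^r\le(26e^4)^r\le1500^r$. ∎

**Proof of the load bound in Theorem 1(a).** All $2^n\binom nd$ ordered pairs of $Q$ at Hamming distance $d$ are close, so each lies in a bucket. Applying Lemma 7 to the intersection of each bucket with $Q$ gives
$$2^n\le(1500D/n)^r\sum_{x\in Q}|f(x)|.$$
Now average over all binary cubes $Q$. Every string lies in equally many of them. ∎

## 4. The diameter theorem

We align two random members of $A$ greedily and track the information revealed about the first. Each mismatch is charged to at most one of the two strings, so one string is charged at most $\lfloor D/2\rfloor$ times.

Put $\kappa=1/(12\sqrt q)$ and $\varepsilon=D/n$. Let $P,P'$ be probability distributions on letters, each supported on at most $q$ letters. Call a pair of distinct letters $(c,c')$ *charged* if $P(c)\le\frac12<P'(c')$. Define
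$$g(c,c')=\begin{cases}1&\text{if }c=c',\\ \kappa\sqrt\varepsilon&\text{if }(c,c')\text{ is charged},\\ \kappa&\text{otherwise.}\end{cases}$$

**Lemma 8.** $\displaystyle\sum_{c,c'}\sqrt{P(c)}\,P'(c')\,g(c,c')\le1+\varepsilon$.

*Proof.* Let $m=1-\sum_cP(c)P'(c)$, so that $m\ge1-\max P$. The letters with $P(c)\le\frac12$ have total $P$-mass at most $2m$. Indeed, if $\max P>\frac12$ their mass is $1-\max P$, and otherwise $m\ge\frac12$. The same holds for $P'$. We bound three groups of terms.

*Diagonal terms.* Since $\sqrt u\le(1+u)/2$, these sum to at most $1-m/2$.

*Uncharged off-diagonal terms.* Each has $P(c)>\frac12$ or $P'(c')\le\frac12$. In the first case $\sqrt{P(c)}\le\sqrt2P(c)$, so these terms contribute at most $\kappa\sqrt2\,m$. Terms in the second case contribute at most $\kappa\sqrt q\cdot2m$, because $\sum_c\sqrt{P(c)}\le\sqrt q$. The total is at most $3\kappa\sqrt q\,m=m/4$.

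*Charged terms.* By Cauchy–Schwarz, these contribute at most
$$\kappa\sqrt\varepsilon\sqrt{2qm}\le\sqrt{\varepsilon m}\le m/4+\varepsilon.$$

Adding the three bounds proves the lemma. ∎

**Proof of Theorem 4.** Assume $A\neq\varnothing$, and let $Y,Y'$ be independent uniform members of $A$. Fix a sequence $\sigma$ of $D$ moves. Perform the greedy run on $(Y,Y')$, using the $k$th move of $\sigma$ at the $k$th mismatch. Abort if a $(D+1)$st mismatch occurs. There are at most $n+D+1\le3n$ steps.

Before any step, the history specifies exactly a prefix of $Y$ and a prefix of $Y'$. Given the history, $Y$ and $Y'$ are therefore independent, and each is uniform among the members of $A$ with its prefix. Let $P,P'$ be the conditional laws of the letters under the two pointers. A padding letter, or a letter already read, has a point mass as its law.

Start with $M_\sigma=1$. When a step reads the letters $(c,c')$, multiply $M_\sigma$ by $P(c)^{-1/2}g(c,c')$, using the current $P,P'$. By Lemma 8, this factor has conditional expectation at most $1+\varepsilon$. So the final value satisfies
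$$\mathbb E M_\sigma\le(1+\varepsilon)^{3n}\le e^{3D}.\tag{1}$$

A completed run reads all of $Y$. By the chain rule, the product of the values $P(c)$ along it is $1/|A|$. If the run has at most $t$ charged mismatches, then
$$M_\sigma\ge|A|^{1/2}\kappa^D\varepsilon^{t/2}.\tag{2}$$

By (F3), every pair $(y,y')\in A^2$ has a completed run with at most $D$ mismatches. Its mirror image is a completed run for $(y',y)$, with $(P,c)$ and $(P',c')$ exchanged at each step. No mismatch is charged in both runs. Hence one of the two runs has at most $t$ charged mismatches.

Thus, for at least half of the ordered pairs, (2) holds for some $\sigma$. Summing (1) over the $3^D$ sequences $\sigma$ gives
$$\tfrac12|A|^{1/2}\kappa^D\varepsilon^{t/2}\le3^De^{3D}.$$
Equivalently, $|A|\le4(1296e^6q)^D(n/D)^t$. ∎

**Proof of the bucket bound in Theorem 1(a).** By Section 3, the bucket sizes sum to at least $q^n(n/(1500D))^r$. Divide by the bound of Theorem 4 and use $r\le D$. ∎

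## 5. The explicit construction

We prove Theorem 1(b). The construction uses midpoints, as in [1,3], but allows them to be shorter than $n$. It then rounds them to a covering code, in the spirit of the anchor points of [4].

Let $N_k(x)$ be the set of strings obtained from $x$ by deleting or substituting at most $k$ letters in total. For $1\le k\le n$,
$$|N_k(x)|\le\sum_{i\le k}\binom niq^i\le(eqn/k)^k.$$

**Case 1: $D<2r$.** Here $D=d=2r-1$ and $t=r-1$. Let $f(x)$ consist of all strings obtained by taking $u\in N_{r-1}(x)$ and replacing one letter by a wildcard $*$. Two strings sharing a label are at distance at most $2(r-1)+1=D$.

If $x,y$ are close, take $k,x',y'$ from (F1). Then $k\le r-1$ and $\operatorname{Ham}(x',y')\le2(r-1-k)+1$. After at most $r-1-k$ substitutions in each, the nonempty strings $x',y'$ differ in at most one position. So $x$ and $y$ share a label.

The load is at most
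$$n|N_{r-1}(x)|\le en(eqn/r)^{r-1}\le(2eqn/r)^r\le(11qn/d)^r.$$
The number of labels is at most $\sum_{m\le n}mq^{m-1}\le nq^n\le2^Dq^n(n/D)$.

**Case 2: $D\ge2r$.** Put $\ell=t-r\ge0$. For each length $m$ with $n-r\le m\le n$, we construct a map $\varphi:\Sigma^m\to\Sigma^m$ that changes at most $\ell$ letters and satisfies
$$|\varphi(\Sigma^m)|\le q^m(2D/n)^\ell.\tag{3}$$

If $\ell=0$, take the identity. Otherwise $1\le\ell\le D/2\le n/2\le m$, and we use a product of Hamming codes. Let $a$ be maximal with $2^a-1\le\lfloor m/\ell\rfloor$, so that $2^a>m/(2\ell)\ge n/(2D)$. Choose $\ell$ disjoint blocks of $2^a-1$ positions. Index the positions of each block by the nonzero vectors of $\mathbb F_2^a$.

Fix a surjection $\chi:\Sigma\to\mathbb F_2$. The *syndrome* of a block $(z_v)_v$ is $\sum_v\chi(z_v)v$. Any syndrome can be changed into any other by one substitution. Let $\varphi$ change every block, by at most one substitution, so that it has a fixed least frequent syndrome. The image has size at most $q^m2^{-a\ell}$, which proves (3).

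Now define
$$f(x)=\{\varphi(z):z\in N_r(x)\}.$$
Every label of $x$ is within distance $r+\ell=t$ of $x$. So every bucket has diameter at most $2t\le D$.

If $x,y$ are close, (F1) gives $\operatorname{Ham}(x',y')\le2(r-k)$. A Hamming midpoint of $x'$ and $y'$ lies in $N_r(x)\cap N_r(y)$, so $x$ and $y$ share a label.

The load is at most $(eqn/r)^r\le(11qn/d)^r$. By (3), the number of labels is at most $2q^n(2D/n)^{t-r}\le2^Dq^n(n/D)^{r-t}$. ∎

## 6. Two systems of overlapping sets

To exploit a large gap, we represent each string by a set of measure one. In the first system, close strings have a large overlap and far strings have none.

**Lemma 9.** Let $R$ be an integer with $r\le R\le n/4$. There are a finite non-atomic measure space $(\Omega_1,\nu_1)$ and sets $U_x$ of measure 1, for $x\in\Sigma^n$, such that:

1. $U_x\cap U_y=\varnothing$ if $\operatorname{ed}(x,y)>4R$;
2. $\nu_1(U_x\cap U_y)\ge(R/(eqn))^r$ if $x,y$ are close.

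*Proof.* Define a distribution $\mu_x$ on $\Sigma^{n-R}$ as follows. Delete a uniformly random set of $R$ positions of $x$. Then choose a uniform point of the Hamming ball of radius $R$ about the result. Give $\Omega_1=\Sigma^{n-R}\times[0,1)$ the product of counting measure and Lebesgue measure, and put
$$U_x=\{(z,u):u<\mu_x(z)\}.$$
Then $\nu_1(U_x\cap U_y)=\sum_z\min(\mu_x(z),\mu_y(z))$. The support of $\mu_x$ lies within distance $2R$ of $x$, which gives the first property.

For the second, write $(R)_j=R(R-1)\cdots(R-j+1)$. We have $(R)_j=j!\binom Rj\ge(R/e)^j$ for $0\le j\le R$. Let $V(i)$ be the size of a Hamming ball of radius $i$ in $\Sigma^{n-R}$. For $1\le i\le R$,
$$V(i)\le\big(1+n(q-1)/i\big)V(i-1)\le(qn/i)\,V(i-1).$$
Therefore
$$V(R-j)/V(R)\ge(R)_j/(qn)^j\ge(R/(eqn))^j.\tag{4}$$

Let $x,y$ be close, and take $k,x',y'$ from (F1). Put $j=\lceil\operatorname{Ham}(x',y')/2\rceil$, so that $k+j\le r$. With probability $(R)_k/(n)_k\ge(R/(en))^k$, the deleted positions of $x$ include the $k$ positions whose removal defines $x'$. Given this event, the other deleted positions form a uniform $(R-k)$-subset of the positions of $x'$. The same holds for $y$ and $y'$.

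Couple the two experiments so that these events coincide and the same subset is deleted from $x'$ and $y'$. The two results are then at Hamming distance at most $2j$. Their Hamming balls of radius $R$ both contain the ball of radius $R-j$ about a midpoint. By (4), the final choices can be coupled to agree with conditional probability at least $(R/(eqn))^j$. Hence
$$\sum_z\min(\mu_x(z),\mu_y(z))\ge(R/(eqn))^{k+j}\ge(R/(eqn))^r.\qquad∎$$

**Proof of Theorem 5.** Each hash function in question partitions a binary cube into sets of edit diameter at most $D$. By Lemma 7, at most a fraction $(1500D/n)^r$ of the pairs at Hamming distance $d$ in that cube collide. Taking expectations gives the upper bound.

For the lower bound we use min-hashing [11]. Suppose $D\ge4r$, and apply Lemma 9 with $R=\lfloor D/4\rfloor\ge D/8$. Sample an infinite sequence of independent uniform points of $\Omega_1$, and hash $x$ to the first one in $U_x$. Strings at distance greater than $D$ never collide. A close pair collides with probability
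$$\frac{\nu_1(U_x\cap U_y)}{\nu_1(U_x\cup U_y)}\ge\frac12\left(\frac{D}{8eqn}\right)^r.$$

If $D<4r$, the cover of Theorem 1(b) has load at most $(44qn/D)^r$. Order its buckets at random and hash each string to its first bucket. A close pair collides with probability at least $\frac12(D/(44qn))^r$. ∎

In the second system, overlaps decay exponentially with distance. It comes from McCauley's hash [7]. We include a proof of the version we need.

**Lemma 10.** There are a finite measure space $(\Omega_2,\nu_2)$ and sets $W_x$ of measure 1 such that, for all $x,y\in\Sigma^n$,
$$8^{-\operatorname{ed}(x,y)}\le\nu_2(W_x\cap W_y)\le2^{-\operatorname{ed}(x,y)}.$$

*Proof.* For each time $s\ge1$ and each letter $c\in\Sigma\cup\{\#\}$, choose an action $\tau(s,c)$ independently and uniformly from *stay*, *skip* and *copy*. Scan the padded string $x$. At time $s$, with the pointer on letter $c$, perform $\tau(s,c)$:

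- *stay* outputs a new symbol $\bot$;
- *skip* outputs $\bot$ and advances the pointer;
- *copy* outputs $c$ and advances the pointer.

Write $x\sim y$ if the two infinite outputs agree.

Scan $x$ and $y$ together. When their current letters agree, the outputs agree, and almost surely the pointers eventually advance together. When the letters differ, the two actions are independent. The pair (stay, stay) changes nothing. Of the other eight equally likely pairs, five involve a copy and make the outputs differ. The remaining three perform the three moves of a greedy run.

So each mismatch is survived with probability $3/8$, and any specified move is made with probability $1/8$. Once both pointers pass $n$, all further outputs agree. By (F3),
$$8^{-\operatorname{ed}(x,y)}\le\Pr[x\sim y]\le(3/8)^{\operatorname{ed}(x,y)}.$$

Let $\Omega_2$ be the set of pairs $(\mathcal P,Z)$, where $\mathcal P$ is a partition of $\Sigma^n$ and $Z$ is one of its classes. Give such a pair mass equal to the probability that $\sim$ induces $\mathcal P$. Put $W_x=\{(\mathcal P,Z):x\in Z\}$. Then $\nu_2(W_x\cap W_y)=\Pr[x\sim y]$. ∎

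## 7. Nearly optimal load for every gap

We prove Theorem 1(c). Repeating the hash of Theorem 5 and taking a union bound over all close pairs would lose a factor $n\log q$. Instead, we allow a random construction to fail at some strings. We arrange that the failures form clusters of small diameter, and repair each cluster with one extra bucket.

If $D<15d$, part (b) already gives the claim. So assume $D\ge15d$ and set
$$R=\lfloor D/4\rfloor\ge D/5,\qquad p=8^{-d}\left(\frac R{eqn}\right)^r,\qquad\lambda=\ln(3qn),\qquad L_j=6dj2^j.$$
Let $h$ be maximal with $L_h+2d\le D$. Then $1\le h\le\log D$. Put
$$K=2^h,\qquad T=400dh^2\lambda/p.$$
By maximality of $h$,
$$D<L_{h+1}+2d\le25dhK.\tag{5}$$

On $\Omega=\Omega_1\times\Omega_2$ with measure $\nu=\nu_1\times\nu_2$, let $S_x=U_x\times W_x$. Each $S_x$ has measure 1. Close pairs overlap in measure at least $p$, and strings at distance greater than $D$ have disjoint sets.

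Let $\Pi$ be a Poisson point process on $\Omega$ with intensity $T\nu$. Call a string $x$:

- *heavy* if $|\Pi\cap S_x|>10T$;
- *lonely* if $\Pi\cap S_x\cap S_y=\varnothing$ for some $y$ close to $x$;
- *bad* if it is heavy or lonely.

Whether $x$ is bad depends only on $\Pi\cap S_x$.

### Step 1: long chains contain well-separated witnesses

A *chain* is a nonempty sequence in $\Sigma^n$ whose consecutive terms are at distance at most $2d$.

A *0-witness* is a single string. For $j\ge1$, a *$j$-witness* is a list of $2^j$ strings such that:

- its two halves are $(j-1)$-witnesses;
- each string in the first half is at distance at least $3d2^j$ from each string in the second;
- the whole list has diameter at most $L_j+2d$.

**Claim A.** Every chain of diameter at least $L_j$ contains all entries of some $j$-witness.

*Proof.* The case $j=0$ is trivial. For $j\ge1$, pass to a shortest contiguous subchain of diameter at least $L_j$. Its endpoints $a,b$ are at distance at least $L_j$, and its diameter is at most $L_j+2d$.

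Follow this subchain from $a$ until it first reaches distance at least $L_{j-1}$ from $a$. Do the same backwards from $b$. By induction, each of these two pieces contains a $(j-1)$-witness. Each piece lies within distance $L_{j-1}+2d$ of its starting point. So the distance between the pieces is at least
$$L_j-2L_{j-1}-4d=6d2^j-4d\ge3d2^j.\qquad∎$$

Let $w_j$ be the maximum number of $j$-witnesses with a given first entry. Then $w_0=1$, and (F2) gives $w_j\le w_{j-1}^2e^{\lambda(L_j+2d)}$. Since $L_j+2d\le7dj2^j$ for $j\ge1$,
$$\ln w_h\le\sum_{j=1}^h2^{h-j}\cdot7dj2^j\lambda\le7dh^2K\lambda.\tag{6}$$

### Step 2: a fixed witness is unlikely to be all bad

**Claim B.** The probability that all $K$ entries of a fixed $h$-witness are bad is at most $\exp(2dK\lambda-KTp/4)$.

*Proof.* Say that two entries *split at level $j$* if the smallest sub-witness containing both, in the recursive halving, is a $j$-witness. Each entry splits from exactly $2^{j-1}$ others at level $j$. For such a pair $x,x'$, Lemma 10 gives
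$$\nu(S_x\cap S_{x'})\le\nu_2(W_x\cap W_{x'})\le8^{-d2^j}.\tag{7}$$
If all entries are bad, then at least $K/2$ are heavy or at least $K/2$ are lonely.

*Heavy entries.* Let $m(\omega)$ be the number of entries $x$ with $\omega\in S_x$, so that $\int m\,d\nu=K$. Suppose $m(\omega)\ge2$, and let $j$ be the level of the smallest sub-witness containing all these entries. Then $m(\omega)\le2^j$, and two of these entries split at level $j$. By (7),
$$\int(2^m-1)\,d\nu\le K+\sum_{j\ge1}K2^{j-2}\cdot2^{2^j}\cdot8^{-2^j}\le2K.$$
The exponential formula for a Poisson process gives
$$\mathbb E\,2^{\sum_{\omega\in\Pi}m(\omega)}=\exp\Big(T\int(2^m-1)\,d\nu\Big)\le e^{2KT}.$$
If $K/2$ entries are heavy, then $\sum_{\omega\in\Pi}m(\omega)\ge5KT$. By Markov's inequality, this has probability at most $e^{2KT}2^{-5KT}\le e^{-KT}$.

*Lonely entries.* Choose $K/2$ entries, and a close partner $y(x)$ for each chosen entry $x$. There are at most $2^Ke^{dK\lambda}$ ways to do this. Put $I_x=S_x\cap S_{y(x)}$. Then
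$$\nu(I_x)\ge8^{-d}\nu_1(U_x\cap U_{y(x)})\ge p.$$
If chosen entries $x,x'$ split at level $j$, then (7) gives
$$\nu(I_x\cap I_{x'})\le\nu_1(U_x\cap U_{y(x)})\,8^{-d2^j}\le8^{-d(2^j-1)}\nu(I_x)\le8^{-j}\nu(I_x).$$
Since $\sum_{j\ge1}2^{j-1}8^{-j}=1/6$, at least five sixths of each $I_x$ lies in no other $I_{x'}$. So the union of the sets $I_x$ has measure at least $Kp/4$. The probability that $\Pi$ misses this union is at most $e^{-KTp/4}$.

Altogether, the probability that all entries are bad is at most
$$e^{-KT}+2^Ke^{dK\lambda}e^{-KTp/4}\le e^{2dK\lambda-KTp/4}.\qquad∎$$

### Step 3: avoiding all bad witnesses

Let $E_x$ be the event that some $h$-witness with first entry $x$ is all bad. By (6), Claim B, the choice of $T$, and (5),
$$\Pr[E_x]\le\exp(9dh^2K\lambda-100dh^2K\lambda)\le e^{-3D\lambda-1}.$$

An $h$-witness has diameter at most $D$. So $E_x$ depends only on the restriction of $\Pi$ to the region $\bigcup_{\operatorname{ed}(x,y)\le D}S_y$. The regions for $x$ and $x'$ are disjoint when $\operatorname{ed}(x,x')>3D$. Hence $E_x$ is mutually independent of all the events $E_{x'}$ with $\operatorname{ed}(x,x')>3D$.

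By (F2), at most $e^{3D\lambda}$ strings, including $x$, lie within distance $3D$ of $x$. The local lemma therefore gives an outcome of $\Pi$ in which no $E_x$ occurs. Fix this outcome.

### Step 4: the cover

Join two bad strings if their distance is at most $2d$. By Claim A, every connected component of this graph has edit diameter less than $L_h$. We use two kinds of bucket:

1. for each $\omega\in\Pi$, the set of non-heavy strings $x$ with $\omega\in S_x$;
2. for each component, the set of strings in $\Sigma^n$ within distance $d$ of it.

Buckets of the first kind have diameter at most $4R\le D$. Buckets of the second kind have diameter at most $L_h+2d\le D$.

Let $x,y$ be close. If either is bad, they share a bucket of the second kind. Otherwise $\Pi$ meets $S_x\cap S_y$ and neither string is heavy, so they share a bucket of the first kind.

Each string lies in at most $10T$ buckets of the first kind. It lies in at most one of the second kind, because any two bad strings within distance $d$ of it are joined. So the load is at most
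$$10T+1\le4001\,d\,8^d\,h^2\lambda\,(5eqn/D)^r\le(Cqn/D)^r\log(qn)\log^2(2D),$$
where we used $d\le2r$. This completes the proof of Theorem 1. ∎

## 8. The exact load for one edit

**Proof of Theorem 3.** The upper bound is the splitting construction of [3]. Cover $[n]$ by $\lceil n/D\rceil$ blocks of at most $D$ positions. For each block, give $x$ the label obtained by replacing that block with wildcards. Strings sharing a label are at distance at most $D$. Equal-length strings at edit distance one differ by a substitution, so they share a label.

For the lower bound, choose $t+1$ disjoint pairs of letters, numbered $0,\dots,t$. Let $Q$ be the binary cube in which position $i$ uses pair number $i\bmod(t+1)$.

Suppose $x,y\in Q$ and $\operatorname{ed}(x,y)\le D$. Take $k,x',y'$ from (F1), so that $k\le t$. Corresponding letters of $x'$ and $y'$ come from original positions at most $k$ apart. By the choice of $Q$, they can be equal only if those positions coincide. Hence
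$$\operatorname{Ham}(x,y)\le k+\operatorname{Ham}(x',y')\le D.$$
So the intersection $A$ of any bucket with $Q$ has Hamming diameter at most $D$.

Let $e(A)$ be the number of cube edges inside $A$. Then $2e(A)\le D|A|$. This inequality is known (see Leader and Long [12]), and the standard token-swapping argument proves it as follows. Place a token on each vertex of $A$. For $i=1,\dots,n$ in turn, swap the tokens across every edge of $A$ in direction $i$. Each token moves at most once in each direction, so its number of moves is the Hamming distance between its initial and final vertices. This is at most $D$, and the total number of moves is $2e(A)$.

Every edge of $Q$ lies in some bucket. Summing over the buckets gives
$$n2^n=2e(Q)\le D\sum_{x\in Q}|f(x)|.$$
Some string therefore has load at least $\lceil n/D\rceil$. ∎
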